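\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\QZ}{\QQ_p/\ZZ_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\B}{\mathrm{B}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\Lp}{\mathrm{L}_p}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\Fin}{\mathrm{Fin}}
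\DeclareMathOperator{\de}{de}
\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator*{\colim}{colim}

\title{Transchromatic Characters via Finite Covers and Framed Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keidar and Ragimov proved that the transchromatic characters attached to a
twisted tensor power of a dualizable $E_n$-module are monoidal characters of
local systems of lower height. We give a short proof, which computes all of these
characters by one closed formula. In the Grothendieck group a tensor power is a
virtual permutation representation, and on these both kinds of character take
fixed points. On the twist, both kinds integrate over a torus with its invariant
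framing.
\end{abstract}

\tableofcontents

%======================================================================
\section{Introduction}
%======================================================================

Two kinds of complex representations of a finite group have characters that can
be read off at sight. The character of a permutation representation counts fixed
points, and a one-dimensional representation is its own character. If $V$ is a
vector space of dimension $d$, then $V^{\otimes m}$ is the permutation
representation of $\Sigma_m$ on $\{1,\dots,d\}^m$, and the two rules give
\[
  \chi_{V^{\otimes m}\otimes\mathrm{sgn}}(\sigma)
  = d^{\#\{\text{cycles of }\sigma\}}\cdot\mathrm{sgn}(\sigma).
\]
We prove chromatic versions of these two rules, and deduce from them the main
theorem of Keidar and Ragimov \cite{KRa}.

\medskip\noindent
\textbf{The comparison theorem.}
Let $E_n$ be Lubin--Tate theory of height $n$ and let $A$ be a $\pi$-finite
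space. A local system $W$ of dualizable $K(n)$-local $E_n$-modules on $A$ has a
\emph{monoidal character} $\chi_W\in E_n^0(\LL A)$, the trace of its monodromy.
A geometric point $\phi\colon L_{T(n+1)}\mathrm{K}(E_n)\to F$ sends the
$\mathrm K$-theory class of $W$ to its \emph{decategorification}
$\de(W)\in F^0(A)$, which has height $n+1$. In the other direction, a class
$f\in E_n^0(A)$ has \emph{transchromatic characters}
\[
  \chi^{t,\HKR}_f\in (C^n_{n-t})^0(\Lp^tA),\qquad 0\le t\le n,
\]
where $C^n_{n-t}$ is the $K(n-t)$-local splitting algebra \cite{HKR,Sta,Lur}.

The role of the sign is played by higher roots of unity. Let $\mu^{(n)}$ be the
connective cover of the $n$-fold suspension of the $p$-typical Brown--Comenetz
dual of the sphere, and fix an orientation $\omega_n\colon\mu^{(n)}\to E_n^\times$
as in \cite{BCSY}. A map $\beta\colon A\to\Sigma\mu^{(n)}$ then defines a local
system $E_n[\beta]$ of rank one. For $A=\B\Sigma_m$ these are the twists by
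characters $\Sigma_m\to\mu^{(n)}$ considered in \cite{KRa}.

\begin{alphthm}[{\cite[Theorem A]{KRa}}]\label{thm:A}
Let $V$ be a dualizable $K(n)$-local $E_n$-module, let
$\beta\colon\B\Sigma_m\to\Sigma\mu^{(n)}$ be a map, and let
$f\in E_n^0(\LL\B\Sigma_m)$ be the character of $V^{\otimes m}\otimes E_n[\beta]$.
Choose any geometric points $\theta_t$ of $C^n_{n-t}$, and any geometric points
$\phi$ defining $\de$. For every $1\le t\le n$ there is a local system $V_t$ of
dualizable $E_{n-t}$-modules on $\Lp^{t-1}\LL\B\Sigma_m$ such that
\[
  \de(V_t)\doteq\theta_{t-1}\,\chi^{t-1,\HKR}_f
  \qquad\text{and}\qquad
  \chi_{V_t}\big|_{\Lp^t\LL\B\Sigma_m}\doteq\theta_t\,\chi^{t,\HKR}_f .
\]
\end{alphthm}

As in \cite{KRa}, the two sides have to be compared over a common coefficient
ring. The symbol $\doteq$ means that they become equal in a Lubin--Tate theory of
the same height, along ring maps that depend only on the chosen geometric points.

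\medskip\noindent
\textbf{A closed formula.}
A \emph{virtual cover} $X$ of $A$ is a formal difference of finite covering
spaces. It has a class $[X]\in E_n^0(A)$ and a permutation local system $E_n[X]$.
Its free loop space $\LL X$ is a virtual cover of $\LL A$, whose fibers are the
fixed points of the monodromy. A map $\alpha\colon A\to\mu^{(n)}$ has a
transgression $\tg\alpha\colon\LL A\to\mu^{(n-1)}$, its integral over the circle
with the invariant framing (Definition~\ref{def:tg}).

We call a local system \emph{elementary} if it has the same class as some
$E_n[X]\otimes E_n[\beta]$ in the Grothendieck group of local systems. Twisted
tensor powers are elementary (Proposition~\ref{prop:power}), so
Theorem~\ref{thm:A} reduces to the following statement, in which symmetric groups
do not appear.

\begin{alphthm}\label{thm:B}
For geometric points $\theta\colon C^n_{n-t}\to F$ and
$\phi\colon L_{T(h+1)}\mathrm K(E_h)\to F'$ there are ring maps
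$j_\theta\colon E_{n-t}\to F$ and $j_\phi\colon E_{h+1}\to F'$ with the following
properties. Let $A$ be a $\pi$-finite space, $X$ a virtual cover of $A$, and
$\alpha\colon A\to\mu^{(n)}$ a map. Put
\[
  f_t:=[\LL^tX]\cdot\omega_{n-t}(\tg^t\alpha)\in E_{n-t}^0(\LL^tA),
  \qquad 0\le t\le n .
\]
\begin{enumerate}
\item We have $\theta\,\chi^{t,\HKR}_{f_0}=j_\theta f_t$ on $\Lp^tA$.
\item For $t\ge1$ there is an elementary local system $V_t$ of $E_{n-t}$-modules
      on $\LL^{t-1}A$ with $\de(V_t)=j_\phi f_{t-1}$ and $\chi_{V_t}=f_t$.
\item Every elementary local system $W$ of $E_{n-t}$-modules on $\Lp^{t-1}A$ with
      $\de(W)=j_\phi f_{t-1}$ satisfies $\chi_W=f_t$ on $\Lp^tA$.
\end{enumerate}
\end{alphthm}

Theorem~\ref{thm:B} also gives the general form of Theorem~\ref{thm:A} proved in
\cite[\S4.2]{KRa}, which concerns twisted permutation functions
(Corollary~\ref{cor:twisted}).

The one delicate point is the transchromatic character of $\omega_n(\alpha)$. For
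formal reasons it is obtained by evaluating $\alpha$ on some framed bordism class
of the torus. We must show that this class is a unit multiple of the torus itself,
with no contribution from smaller subtori. Such contributions have coefficients in
the positive stable stems, which are finite, so they die under transfer along a
deep enough cover of the torus. On $E_n^\times$ the transfer is the norm. The norm
induces a ring endomorphism of the Hopkins--Kuhn--Ravenel ring, and therefore
cannot kill a nontrivial root of unity. So the contributions were zero to begin
with.

\medskip\noindent
\textbf{Relation to earlier work.}
The proof in \cite{KRa} is an induction on $t$. To keep the induction going, it
computes characters of wreath products from their centralizers, the
one-dimensional cobordism hypothesis, and the circle action on dimensions. The
inductive step uses the one-step comparison of \cite[\S5.3]{KRb}, the goodness of
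symmetric groups, and a comparison of iterated splitting algebras in tempered
cohomology. We need none of these, and we use no result of \cite{KRa} or
\cite{KRb}. Our chromatic inputs are the perfectness of dualizable modules and the
statements collected in Section~\ref{sec:prelim}. None of them mentions the
monoidal character.

Several ideas are borrowed. The description of the monoidal character of a twist
as a transgression, and the use of a suspension to categorify a sign, come from
\cite{KRa,KRb}. Computing in $E_n$ through a categorification goes back to
\cite{BMCSYa}. Ragimov \cite{Rag} shows that semiadditive characters preserve
primitive higher $p^r$-th roots of unity, and compares the resulting Fourier
transforms for Eilenberg--MacLane spaces. After \cite{KRb}, that is the closest
result to our Proposition~\ref{prop:twist}. Proposition~\ref{prop:power} follows
the pattern of Atiyah's power operations \cite{Ati}. Lemma~\ref{lem:cover} is a
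special case of known transfer formulas (\cite[Theorem D]{HKR}, \cite{Lur,BM}),
and we reprove it by the classical localization argument \cite{Seg}. The action of
power operations on the Hopkins--Kuhn--Ravenel ring is due to Ando \cite{And}; see
also \cite{BS}. What we add is the use of this action to identify the framing, and
the reduction of the theorem to virtual covers.

\subsection{Organization}

Section~\ref{sec:prelim} states the background we use.
Section~\ref{sec:monoidal} computes $\chi$ and $\de$ for elementary local systems
and shows that tensor powers are elementary. Section~\ref{sec:trans} computes the
transchromatic characters of covers and of twists, and then proves both theorems.

\subsection{Conventions}

\begin{enumerate}
\item We fix a prime $p$. A \emph{Lubin--Tate theory} is a theory $E_h(\kappa)$
  with $\kappa$ algebraically closed. At height $0$ this is $\kappa[u^{\pm1}]$
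  with $\kappa$ of characteristic $0$. We write $E_h=E_h(\Fpbar)$ for $h\geq1$, and
  $E_0=E_0(\overline\QQ)$.
\item Maps of ring spectra are $\mathbb E_\infty$-maps. A \emph{geometric point}
  of a $T(h)$-local ring is a map to a Lubin--Tate theory of height $h$. The rings
  $C^n_{n-t}$ and $L_{T(h+1)}\mathrm K(E_h)$ have geometric points
  \cite{Sta,Yua,BSY}.
\item The spectrum of units of $R$ is $R^\times$. A connective spectrum and its
  underlying space have the same name, and $[-,-]$ denotes homotopy classes.
\item We write $\TT$ for the circle, $\LL^tA=\Map(\TT^t,A)$, and
  $\Lambda^t_k=(\ZZ/p^k)^t$. The $p$-typical loop space is
  $\Lp^tA=\colim_k\Map(\B\Lambda^t_k,A)$. Classes on $\LL^tA$ are restricted to it
  using the maps $\TT^t=\B\ZZ^t\to\B\Lambda^t_k$.
\item A finite cover $X\to A$ is classified by a map $A\to\Fin^\simeq$. Its class
  $[X]\in R^0(A)$ is the composite with $\Fin^\simeq\to\Sph\to R$, or equivalently
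  the transfer of $1$. Its local system $R[X]$ is the free module on the fibers.
  For $X=X_+-X_-$ we put $[X]=[X_+]-[X_-]$ and $R[X]=R[X_+]\oplus\Sigma R[X_-]$.
\item For a complex vector bundle $U$ on $Y$ and a Lubin--Tate theory $F$, the
  Euler class $e(U)\in F^0(Y)$ is the map of local systems
  $F\to F\otimes S^U\simeq F$. Changing the Thom isomorphism multiplies it by a
  unit.
\end{enumerate}

%======================================================================
\section{Preliminaries}\label{sec:prelim}
%======================================================================

We recall higher roots of unity in Section~\ref{ss:orient} and the transchromatic
character in Section~\ref{ss:HKR}. Section~\ref{ss:tori} sets up integration over
framed tori.

\subsection{Higher roots of unity}\label{ss:orient}

By definition, $[M,\mu^{(h)}]=\Hom(\pi_hM,\QZ)$ for every connective spectrum $M$.
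In particular $\Omega\mu^{(h+1)}=\mu^{(h)}$, and $\Sigma\mu^{(h)}$ is the identity
component of $\mu^{(h+1)}$. Let $\iota\colon\Sigma^h\ZZ/p\to\mu^{(h)}$ correspond
to the inclusion $\ZZ/p\subset\QZ$.

For each $h$, fix an $(\Sph_{(p)},h)$-orientation
$\omega_h\colon\mu^{(h)}\to E_h^\times$. It is a map of spectra, and it exists by
\cite[Theorem 7.8]{BCSY}. For any other Lubin--Tate theory $F$ of height $h$, let
$\omega_F$ be the composite of $\omega_h$ with a chosen map $E_h\to F$.

\begin{theorem}[{\cite[\S\S6.4, 7.2]{BCSY}, \cite[Proposition 8.14]{BSY}}]
\label{thm:roots}
Let $F$ be a Lubin--Tate theory of height $h$.
\begin{enumerate}
\item The $\pi_0F$-module $F^0(\B^h\ZZ/p)$ is free on the classes
      $\omega_F(\iota)^i$, $0\le i<p$.
\item Let $M$ be a connective, bounded above spectrum whose homotopy groups are
      $p$-power torsion. Then $\omega_F$ induces a bijection
      $[M,\mu^{(h)}]\to[M,F^\times]$ on maps of spectra.
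\end{enumerate}
\end{theorem}

Part (1) is the Fourier isomorphism for $\ZZ/p$, and part (2) is the computation
of the spherical roots of unity of $F$.\footnote{The residue field in \cite{BCSY}
is $\Fpbar$. Part (2) is deduced there from \cite[Proposition 8.14]{BSY}, which
holds for every algebraically closed residue field. At height $0$ both parts are
elementary.}

\begin{lemma}\label{lem:j}
Let $F$ be a Lubin--Tate theory of height $h$.
\begin{enumerate}
\item For every $u\in\ZZ_p^\times$ there is a map $j\colon E_h\to F$ with
      $j\omega_h=\omega_F\circ u$.
\item Every map $j\colon E_h\to F$ is injective on the cohomology of every space.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:roots}(2), an automorphism of $E_h$ multiplies $\omega_h$ by a
$p$-adic unit, which can be read off on $\Sigma^h\QZ$. The resulting homomorphism
to $\ZZ_p^\times$ is the cyclotomic character. It is surjective, classically for
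$h=0$ and by \cite[\S5]{CSY} for $h\ge1$. This proves (1). For (2), choose a basis
containing $1$ of the residue field of $F$ over that of $E_h$. Lifting it writes
$F$ as a $K(h)$-local sum of copies of $E_h$, and $j$ is the inclusion of a summand.
\end{proof}

We use cyclotomic redshift in the following form.

\begin{theorem}[{\cite[Theorem B and its proof]{BMCSYb}}]\label{thm:redshift}
The composite
\[
  \Sigma^{h+1}\ZZ/p\xrightarrow{\Sigma(\omega_h\iota)}\Sigma E_h^\times
  \longrightarrow\pic(E_h)\longrightarrow\bigl(L_{T(h+1)}\mathrm K(E_h)\bigr)^\times
\]
is a primitive $p$-th root of unity of height $h+1$. In particular, it is nonzero
at every geometric point.
\end{theorem}

\subsection{The transchromatic character}\label{ss:HKR}

The splitting algebra $C^h_{h-t}$ is an algebra over
$\colim_kE_h^{\B\Lambda^t_k}$ in which the Euler classes of all nontrivial
characters of the groups $\Lambda^t_k$ are invertible \cite{Sta,Lur}. Indeed, these
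classes are the coordinates of the nonzero sections of the summand $(\QZ)^t$ of the
$p$-divisible group. The transchromatic character of $f\colon A\to E_h$ is the
composite
\begin{equation}\label{eq:HKR}
  \chi^{t,\HKR}_f\colon\ \Lp^tA=\colim_k\Map(\B\Lambda^t_k,A)
  \xrightarrow{\ f\ }\colim_kE_h^{\B\Lambda^t_k}\longrightarrow C^h_{h-t}.
\end{equation}

A geometric point $\theta\colon C^h_{h-t}\to F$ gives, for every space $Y$, a ring
homomorphism
\[
  \theta_Y\colon E_h^0(\B\Lambda^t_k\times Y)\longrightarrow F^0(Y).
\]

\begin{lemma}\label{lem:euler}
Let $U$ be a complex vector bundle on $\B\Lambda^t_k\times Y$ whose fibers have no
nonzero $\Lambda^t_k$-invariant vectors. Then $\theta_Y(e(U))$ is a unit.
\end{lemma}

\begin{proof}
A class in $F^0(Y)$ is a unit if it is a unit at every point of $Y$. At a point,
$U$ is a sum of nontrivial characters.
\end{proof}

For a Lubin--Tate theory $F$ of height $h$, the \emph{Hopkins--Kuhn--Ravenel ring}
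is
\[
  R(F):=\Bigl(\colim_kF^0(\B\Lambda^h_k)\Bigr)
  \bigl[e(\lambda)^{-1}:\lambda\text{ a nontrivial character}\bigr].
\]

\begin{theorem}\label{thm:R}
\leavevmode
\begin{enumerate}
\item \textup{(\cite[\S6]{HKR}, \cite[Proposition 4.3]{Dri})} The ring $R(F)$ is the
  rationalization of the colimit of Drinfeld's rings of full level structures, which
  are regular local rings. In particular it is a domain containing $\QQ$.
\item \textup{(\cite[\S4.8]{Lur})} For a $\pi$-finite space $A$, the character map
  induces an isomorphism
  $R(F)\otimes_{\pi_0F}F^0(A)\cong R(F)^{\pi_0\Lp^hA}$.
\end{enumerate}
\end{theorem}

We need (2) only for $A=\B^h\ZZ/p$. By (1), the roots of unity of $R(F)$ lie in a
subfield. Therefore
\begin{equation}\label{eq:inj}
  \text{every homomorphism from $R(F)$ to a nonzero ring is injective on roots of unity.}
\end{equation}

\subsection{Framed tori and transgression}\label{ss:tori}

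Write $\pi^s_*(Y)=\pi_*(\Sph[Y])\otimes\ZZ_p$ for the $p$-adic framed bordism of a
space $Y$, so that
\[
  [Y,\mu^{(h)}]=\Hom_{\ZZ_p}(\pi^s_h(Y),\QZ).
\]
The circle with its invariant framing has a class $[\TT]\in\pi^s_1(\TT)$. Under
the splitting $\Sph[\TT]=\Sigma\Sph\oplus\Sph$ this class is $(1,\eta)$, so
$[\TT]$ and $[\pt]$ form a basis of $\pi^s_*(\TT)$ over $\pi^s_*(\pt)$. Taking
products, the invariantly framed coordinate subtori form a basis for $\TT^h$:
\begin{equation}\label{eq:basis}
  \pi^s_i(\TT^h)=\bigoplus_{J\subseteq\{1,\dots,h\}}\pi^s_{i-|J|}(\pt)\cdot[\TT^J].
\end{equation}

Restriction along a class $c\in\pi^s_t(\TT^t)$ is a map of connective spectra
\[
  (-)/c\colon\Map(\TT^t,\mu^{(h)})\longrightarrow\Omega^t\mu^{(h)}=\mu^{(h-t)}.
\]
For $\alpha\in[\TT^t\times Y,\mu^{(h)}]$ it is given by
$(\alpha/c)(y)=\alpha(c\times y)$, where $y\in\pi^s_{h-t}(Y)$.

\begin{definition}\label{def:tg}
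The \emph{$t$-fold transgression} of $\alpha\colon A\to\mu^{(h)}$ is the composite
\[
  \tg^t\alpha\colon\LL^tA\xrightarrow{\LL^t\alpha}\Map(\TT^t,\mu^{(h)})
  \xrightarrow{/[\TT^t]}\mu^{(h-t)}.
\]
\end{definition}

It is additive in $\alpha$, and it is the $t$-th iterate of $\tg=\tg^1$. Since
$[\TT]=(1,\eta)$, it agrees with the transgression of \cite{KRa}.

For a $p$-power torsion abelian group $D$, the map
$\colim_kH^*(\B\Lambda^t_k;D)\to H^*(\TT^t;D)$ is an isomorphism. Induction on
the finite Postnikov tower of $\mu^{(h)}$ gives
\begin{equation}\label{eq:torus}
  \colim_k\Map(\B\Lambda^t_k,\mu^{(h)})\simeq\Map(\TT^t,\mu^{(h)}).
\end{equation}

%======================================================================
\section{Monoidal characters of elementary local systems}\label{sec:monoidal}
%======================================================================

Let $\mathrm K_0(A;E_h)$ be the Grothendieck group of the stable category of local
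systems of dualizable $K(h)$-local $E_h$-modules on $A$. Both $\de$ and $\chi$ are
ring homomorphisms on it. For $\de$ this holds by construction. For $\chi$ it is
the multiplicativity of traces together with their additivity in cofiber sequences
\cite{GPS,Ram}, applied to the monodromy in the category of local systems on
$\LL A$. In Section~\ref{ss:elem} we evaluate both homomorphisms on covers and
twists, and in Section~\ref{ss:power} we find the class of a tensor power.

\subsection{Covers and twists}\label{ss:elem}

\begin{proposition}\label{prop:monoidal}
For every geometric point $\phi\colon L_{T(h+1)}\mathrm K(E_h)\to F$ there is a
map $j_\phi\colon E_{h+1}\to F$ with the following property. If a local system $W$
on $A$ has the same class as $E_h[X]\otimes E_h[\beta]$, then
\[
  \de(W)=j_\phi\bigl([X]\cdot\omega_{h+1}(\beta)\bigr)
  \qquad\text{and}\qquad
  \chi_W=[\LL X]\cdot\omega_h(\tg\beta).
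\]
\end{proposition}

\begin{proof}
It suffices to treat $E_h[X]$, for an actual cover $X$, and $E_h[\beta]$
separately.

The map $S\mapsto\de(E_h[S])$ is an additive $\mathbb E_\infty$-map
$\Fin^\simeq\to F$ sending the point to $1$. Hence $\de(E_h[X])=[X]$. The functor
$E_h[-]$ extends to a symmetric monoidal functor on spans of finite sets. There
the trace of an automorphism is its set of fixed points, naturally in the
automorphism. Hence $\chi_{E_h[X]}=[\LL X]$.

The monodromy of $E_h[\beta]$ is multiplication by a unit of $E_h^0(\LL A)$, and
its trace is that unit times the dimension. The dimension of an invertible object
is $\eta$ times its class in the Picard spectrum \cite[Proposition 3.20]{CSY}. The
two factors are therefore obtained by restricting $\LL\beta$ along $(1,0)$ and
$(0,\eta)\in\pi_1^s(\TT)$ and applying $\omega_h$. Their product is
$\omega_h(\tg\beta)$.

Finally, $\de(E_h[\beta])$ is the composite of $\beta$ with the map of spectra
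$\Sigma\mu^{(h)}\to\pic(E_h)\to F^\times$. We have
$[\Sigma\mu^{(h)},\mu^{(h+1)}]=\Hom(\QZ,\QZ)=\ZZ_p$. So by
Theorem~\ref{thm:roots}(2) this map is the restriction of $\omega_F\circ u$ for
some $u\in\ZZ_p$. It is nonzero on $\Sigma^{h+1}\ZZ/p$ by
Theorem~\ref{thm:redshift}, so $u$ is a unit. Lemma~\ref{lem:j}(1) now provides
$j_\phi$.
\end{proof}

\subsection{Tensor powers}\label{ss:power}

Let $\Surj(m,r)$ be the $\Sigma_m$-set of surjections
$\{1,\dots,m\}\to\{1,\dots,r\}$, regarded as a cover of $\B\Sigma_m$.

\begin{proposition}\label{prop:power}
Let $V$ be a dualizable $K(n)$-local $E_n$-module. Then $d=\dim V$ is an integer,
and $V^{\otimes m}$ has the same class in $\mathrm K_0(\B\Sigma_m;E_n)$ as
$E_n[X_{m,d}]$, where
\[
  X_{m,d}:=\sum_{r=0}^m\binom dr\Surj(m,r).
\]
\end{proposition}

\begin{proof}
The module $V$ is perfect \cite[Proposition 10.11]{Mat}. As $\pi_0E_n$ is regular
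local, $\pi_*V$ has a finite resolution by finitely generated free
$\pi_*E_n$-modules. Realizing it by cofiber sequences shows that $[V]=d[E_n]$ in
$\mathrm K_0(\pt;E_n)$ for an integer $d$, which must be $\dim V$.

Make $\prod_{m\ge0}\mathrm K_0(\B\Sigma_m;E_n)$ into a ring using induction from
$\Sigma_i\times\Sigma_j$ to $\Sigma_{i+j}$. The element
$P(V)=([V^{\otimes m}])_m$ has constant term $1$, so it is a unit. A cofiber
sequence $V'\to V\to V''$ is a two-step filtration of $V$. Its $m$-th tensor power
is a finite $\Sigma_m$-equivariant filtration of $V^{\otimes m}$, with associated
graded
\[
  (V'\oplus V'')^{\otimes m}=\bigoplus_{i+j=m}
  \Ind_{\Sigma_i\times\Sigma_j}^{\Sigma_m}(V')^{\otimes i}\otimes(V'')^{\otimes j}.
\]
Thus $P(V)=P(V')P(V'')$, so $P$ factors through $\mathrm K_0(\pt;E_n)$. Writing
$P(E_n)=1+P_+$, we get $P(V)=(1+P_+)^d=\sum_r\binom drP_+^r$. The component of
$P_+^r$ in degree $m$ is the class of $E_n[\Surj(m,r)]$.
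\end{proof}

%======================================================================
\section{Transchromatic characters of covers and twists}\label{sec:trans}
%======================================================================

We now show that the transchromatic character obeys the rules found in
Proposition~\ref{prop:monoidal}. Covers are treated in Section~\ref{ss:covers} and
twists in Section~\ref{ss:twists}. The theorems follow in Section~\ref{ss:proofs}.

\subsection{Covers}\label{ss:covers}

\begin{lemma}\label{lem:cover}
Let $X$ be a virtual cover of a $\pi$-finite space $A$, and let
$\theta\colon C^h_{h-t}\to F$ be a geometric point. Then
$\theta\,\chi^{t,\HKR}_{[X]}=[\LL^tX]$ on $\Lp^tA$.
\end{lemma}

\begin{proof}
By additivity and naturality we may assume that $X$ is the universal $r$-sheeted
cover of $A=\B\Sigma_r$. Then $Y:=\Lp^tA$ equals $\Map(\B\Lambda,A)$, where
$\Lambda=\Lambda^t_k$ for a large $k$. By \eqref{eq:HKR}, we must apply $\theta_Y$
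to the class of the pullback of $X$ along the evaluation $\B\Lambda\times Y\to A$.
This pullback is a family of finite $\Lambda$-sets over $Y$. It is the disjoint
union of its fixed part, which contributes $[\LL^tX]$, and a family $X'$ without
fixed points.

Consider the vector bundle $U=\CC[X']/\CC[X']^\Lambda$ on $\B\Lambda\times Y$. Its
pullback to $X'$ has the section $x\mapsto x$, which vanishes nowhere because no
$x$ is fixed. So $e(U)$ restricts to zero on $X'$, and the projection formula gives
$e(U)\cdot[X']=0$. By Lemma~\ref{lem:euler}, $\theta_Y[X']=0$.
\end{proof}

\subsection{Twists}\label{ss:twists}

We first descend all the way to height $0$. Let $F$ be a Lubin--Tate theory of
height $h$. By \eqref{eq:torus}, the orientation defines a homomorphism
\[
  \rho_F\colon[\TT^h,\mu^{(h)}]=\colim_k\,[\B\Lambda^h_k,\mu^{(h)}]
  \xrightarrow{\ \omega_F\ }\colim_kF^0(\B\Lambda^h_k)^\times
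  \longrightarrow R(F)^\times .
\]
Its source is a torsion group, so its values are roots of unity.

\begin{proposition}\label{prop:kernel}
We have $\rho_F(\alpha)=1$ if and only if $\alpha([\TT^h])=0$.
\end{proposition}

\begin{proof}
For $h=0$ this says that $\omega_F$ is injective on $\QZ$. Assume $h\ge1$ and write
$\Lambda_k=\Lambda^h_k$. Choose $q=p^r$ annihilating the finite groups
$\pi^s_i(\pt)$ for $1\le i\le h$. Multiplication by $q$ embeds $\Lambda_k$ in
$\Lambda_{k+r}$. The resulting finite covers $\B\Lambda_k\to\B\Lambda_{k+r}$ are
pulled back from one another as $k$ grows, and they all pull back to the cover
$q\colon\TT^h\to\TT^h$. Their multiplicative transfers therefore assemble into a
multiplicative self-map $N$ of $\colim_kF^0(\B\Lambda_k)$, the norm.

\emph{The norm induces a ring endomorphism of $R(F)$.}
Expanding $N(a+b)$ gives one term for each orbit of subsets of
$\Lambda_{k+r}/\Lambda_k$, and this term is a transfer from the stabilizer. The only
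invariant subsets are the full one and the empty one, and they give $N(a)+N(b)$. A
transfer from a proper subgroup is annihilated by $e(\lambda)$ for any nontrivial
character $\lambda$ that is trivial on the subgroup, so it vanishes in $R(F)$.
Hence $N$ is additive as a map to $R(F)$. Moreover, the tensor induction of a Thom
isomorphism for a character $\lambda$ is a Thom isomorphism for $\Ind\lambda$, so
$N(e(\lambda))$ is a unit multiple of $e(\Ind\lambda)$. If $\lambda$ is nontrivial,
then $\Ind\lambda$ is a sum of nontrivial characters, and this class is invertible
in $R(F)$. Thus $N$ extends over the localization.

\emph{If $\alpha([\TT^h])=0$, then $\rho_F(\alpha)=1$.}
The transfer $q_!$ on $[\TT^h,\mu^{(h)}]$ is dual to the operation $q^!$ of taking
preimages in framed bordism. The preimage of $\TT^J$ consists of $q^{h-|J|}$
translates of $\TT^J$, each with its invariant framing, so
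\[
  q^![\TT^J]=q^{h-|J|}[\TT^J].
\]
By \eqref{eq:basis} and the choice of $q$, the image of $q^!$ in $\pi^s_h(\TT^h)$ is
$\ZZ_p\cdot[\TT^h]$. Hence $q_!\alpha=0$. On units, $N$ is the transfer of the
spectrum $F^\times$, and the map of spectra $\omega_F$ commutes with transfers.
Therefore $N(\rho_F(\alpha))=\rho_F(q_!\alpha)=1$, and \eqref{eq:inj} gives
$\rho_F(\alpha)=1$.

\emph{The converse.}
We now know that $\rho_F(\alpha)=\zeta(\alpha([\TT^h]))$ for a homomorphism
$\zeta\colon\QZ\to R(F)^\times$. If $\zeta$ were not injective it would kill $1/p$,
and $\rho_F$ would kill every $\alpha$ with $p\alpha=0$. All the character values
of $\omega_F(\iota)\in F^0(\B^h\ZZ/p)$ would then be $1$. This contradicts
Theorem~\ref{thm:R}(2), because $1$ and $\omega_F(\iota)$ are distinct members of a
basis by Theorem~\ref{thm:roots}(1).
\end{proof}

\begin{proposition}\label{prop:twist}
For every geometric point $\theta\colon C^h_{h-t}\to F$ there is a map
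$j_\theta\colon E_{h-t}\to F$ such that
\[
  \theta\,\chi^{t,\HKR}_{\omega_h(\alpha)}=j_\theta\,\omega_{h-t}(\tg^t\alpha)
  \quad\text{in } F^0(\Lp^tA)
\]
for all $\pi$-finite spaces $A$ and all maps $\alpha\colon A\to\mu^{(h)}$.
\end{proposition}

\begin{proof}
By \eqref{eq:HKR} and \eqref{eq:torus}, the left side is obtained by composing
$\LL^t\alpha$ with the map of spectra
\[
  \gamma\colon\Map(\TT^t,\mu^{(h)})\simeq\colim_k\Map(\B\Lambda^t_k,\mu^{(h)})
  \xrightarrow{\ \omega_h\ }\colim_k\bigl(E_h^{\B\Lambda^t_k}\bigr)^\times
  \xrightarrow{\ \theta\ }F^\times .
\]
By Theorem~\ref{thm:roots}(2), $\gamma$ is classified by a character of the group
\[
  \pi_{h-t}\Map(\TT^t,\mu^{(h)})=\Hom_{\ZZ_p}(\pi^s_t(\TT^t),\QZ).
\]
By Pontryagin duality this character is evaluation at a class
$c\in\pi^s_t(\TT^t)$. In other words, $\gamma=\omega_F\circ((-)/c)$. By
Lemma~\ref{lem:j}(1), it remains to show that $c=u[\TT^t]$ for some
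$u\in\ZZ_p^\times$.

Take $Y=\B\Lambda^{h-t}_k$ and consider
$\theta_Y\colon E_h^0(\B\Lambda^h_k)\to F^0(\B\Lambda^{h-t}_k)$. Let
$\lambda\otimes\lambda'$ be a nontrivial character of
$\Lambda^h_k=\Lambda^t_k\times\Lambda^{h-t}_k$. If $\lambda$ is nontrivial, then
$\theta_Y(e(\lambda\otimes\lambda'))$ is a unit by Lemma~\ref{lem:euler}. Otherwise
it is an Euler class of the nontrivial character $\lambda'$. So the maps $\theta_Y$
induce a ring homomorphism $R(E_h)\to R(F)$. By the definition of $\gamma$, it sends
$\rho_{E_h}(\delta)$ to $\rho_F(\delta/c)$ for every
$\delta\in[\TT^t\times\TT^{h-t},\mu^{(h)}]$. Proposition~\ref{prop:kernel}, for $E_h$
and for $F$, and \eqref{eq:inj} now give
\[
  \delta([\TT^h])=0\iff\rho_{E_h}(\delta)=1\iff\rho_F(\delta/c)=1
  \iff\delta(c\times[\TT^{h-t}])=0 .
\]
By Pontryagin duality, $[\TT^h]$ and $c\times[\TT^{h-t}]$ generate the same
$\ZZ_p$-submodule of $\pi^s_h(\TT^h)$. Thus
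$c\times[\TT^{h-t}]=u[\TT^t]\times[\TT^{h-t}]$ for a unit $u$, and
\eqref{eq:basis} gives $c=u[\TT^t]$.
\end{proof}

\subsection{Proofs of the theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $j_\phi$ and $j_\theta$ from Propositions~\ref{prop:monoidal}
and~\ref{prop:twist}. They are injective on cohomology by Lemma~\ref{lem:j}(2).

(1) The transchromatic character is multiplicative, so this is the product of
Lemma~\ref{lem:cover} and Proposition~\ref{prop:twist}.

(2) Replacing $(A,X,\alpha,n)$ by
$(\LL^{t-1}A,\LL^{t-1}X,\tg^{t-1}\alpha,n-t+1)$, we may assume $t=1$. We may also
assume that $A$ is connected. Write $\alpha=x+\beta$, where $x$ is constant and
$\beta$ lands in the identity component $\Sigma\mu^{(n-1)}$. The element
$\varepsilon=\omega_n(x)$ is a $p$-power root of unity in
$W(\Fpbar)[[u_1,\dots,u_{n-1}]]$, so $\varepsilon=\pm1$.
Proposition~\ref{prop:twist}, applied to a point with $t=1$, shows that
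$\omega_{n-1}(\tg x)=\varepsilon$ as well. Hence
\[
  f_0=[\varepsilon X]\cdot\omega_n(\beta)
  \qquad\text{and}\qquad
  f_1=[\varepsilon\LL X]\cdot\omega_{n-1}(\tg\beta).
\]
By Proposition~\ref{prop:monoidal}, the local system
$V_1=E_{n-1}[\varepsilon X]\otimes E_{n-1}[\beta]$ has the required properties.

(3) Replacing $A$ by $\Lp^{t-1}A$ in the same way, we may again assume $t=1$. Let
$W$ have the class of $E_{n-1}[X']\otimes E_{n-1}[\beta']$, and put
$g=[X']\cdot\omega_n(\beta')$. Then $j_\phi g=\de(W)=j_\phi f_0$, so $g=f_0$. Choose
a geometric point $\theta$ of $C^n_{n-1}$. By Proposition~\ref{prop:monoidal} and two
applications of (1),
\[
  j_\theta\chi_W=\theta\,\chi^{1,\HKR}_g=\theta\,\chi^{1,\HKR}_{f_0}=j_\theta f_1
\]
on $\Lp A$. Hence $\chi_W=f_1$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $d=\dim V$. Propositions~\ref{prop:power} and~\ref{prop:monoidal} give
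$f=[\LL X_{m,d}]\cdot\omega_n(\tg\beta)$. Apply Theorem~\ref{thm:B} to
$A=\LL\B\Sigma_m$, $X=\LL X_{m,d}$ and $\alpha=\tg\beta$, so that $f_0=f$ and
\[
  f_t=[\LL^{t+1}X_{m,d}]\cdot\omega_{n-t}(\tg^{t+1}\beta).
\]
Restrict the local system $V_t$ of part (2) to $\Lp^{t-1}A$. On $\Lp^tA$ we have
$j_{\theta_t}\chi_{V_t}=j_{\theta_t}f_t=\theta_t\,\chi^{t,\HKR}_f$, which is the
second assertion. On $\Lp^{t-1}A$ we have
\[
  \de(V_t)=j_\phi f_{t-1}
  \qquad\text{and}\qquad
  \theta_{t-1}\,\chi^{t-1,\HKR}_f=j_{\theta_{t-1}}f_{t-1}.
\]
A map of Lubin--Tate theories of the same positive height amounts to an embedding of
residue fields together with an isomorphism of formal groups \cite{GH}. So $j_\phi$
and $j_{\theta_{t-1}}$ fit into a commutative square with the Lubin--Tate theory of a
common extension of the two residue fields. This gives the first assertion.
\end{proof}

We finish with the twisted permutation functions of \cite[\S4.1]{KRa}. On each
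component, such a function $g\in E_{n+1}^0(A)$ is the product of a sign, a twist
$\omega_{n+1}(\beta)$, and pullbacks of powers $d^m\in E_{n+1}^0(\B\Sigma_m)$ of
integers. Its categorification $V_g$ is the corresponding tensor product of $E_n$ or
$\Sigma E_n$, the local system $E_n[\beta]$, and pullbacks of tensor powers
$V^{\otimes m}$ with $\dim V=d$. Keidar and Ragimov set $\widetilde\chi^0_g=g$ and
define $\widetilde\chi^t_g$ as the character of the categorification of
$\widetilde\chi^{t-1}_g$.

\begin{corollary}[{\cite[\S4.2]{KRa}}]\label{cor:twisted}
Let $g\in E_{n+1}^0(A)$ be a twisted permutation function. For $0\le t\le n+1$ and
every geometric point $\theta$ of $C^{n+1}_{n+1-t}$, we have
$j_\theta\,\widetilde\chi^t_g=\theta\,\chi^{t,\HKR}_g$ on $\Lp^tA$.
\end{corollary}

\begin{proof}
The local system $V_g$ is elementary by Proposition~\ref{prop:power}. Since $\de$ is
a multiplicative $\mathbb E_\infty$-map, it sends $V^{\otimes m}$ to $d^m$. With
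Proposition~\ref{prop:monoidal} this gives $\de(V_g)=j_\phi g$. The same proposition
and the injectivity of $j_\phi$ show that $g$ has the form $f_0$ of
Theorem~\ref{thm:B}, at height $n+1$. These remarks apply to each of the successive
categorifications. So Theorem~\ref{thm:B}(3) gives $\widetilde\chi^t_g=f_t$ on
$\Lp^tA$ by induction on $t$, and Theorem~\ref{thm:B}(1) finishes the proof.
\end{proof}

\end{document}
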